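\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\tw}{{\rm tw}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\guts}{{\rm guts}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bar{\varepsilon}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\Sh}{\widehat{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Volumes of knots and links with three crossings per twist region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a knot or link has a prime, twist reduced diagram with $t\geq 2$ twist regions and at least $3$ crossings in each, then its complement has hyperbolic volume at least $1.2212\,(t-3)$. With at least $4$ crossings in each twist region, the volume is at least $1.2212\,t$. Earlier bounds of this kind required $7$ crossings per twist region. The number $3$ is best possible: with $2$ crossings per twist region, the volume can stay bounded as $t$ grows.
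\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A diagram of a hyperbolic link determines the volume of its complement, but it is hard to read even a rough estimate of that volume from the picture. We would like to know for which diagrams the volume is comparable to the number of twist regions.

Lackenby proved that this is the case for alternating diagrams \cite{lackenby}, and his lower bound was sharpened by Agol, Storm and Thurston \cite{ast}. Purcell gave the first such result for highly twisted diagrams that need not alternate \cite{purcell}. If a prime, twist reduced diagram has $t\geq 2$ twist regions, each with at least $113$ crossings, then she showed that the volume is at least $3.3515\,t$. Futer, Kalfagianni and Purcell lowered $113$ to $7$, with the bound $0.70735\,(t-1)$ \cite{fkp:filling}. Both proofs estimate the loss of volume under Dehn filling of an augmented link, and both need the filling slopes to be long.

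Hyperbolicity is known with less twisting. Futer and Purcell proved it for $6$ crossings per twist region \cite{futer-purcell}, and Lazarovich, Moriah and Pinsky proved it for $3$, which is sharp \cite{lmp}. As far as we know, no lower bound growing with $t$ has been available for general diagrams with $3$, $4$, $5$ or $6$ crossings per twist region. In this paper we prove such a bound in the whole range.

We first fix terminology. All diagrams are connected and lie on a $2$--sphere, the projection plane.

\begin{define}
A \emph{twist region} of a diagram $D$ is a maximal chain of bigons placed end to end, or a crossing that meets no bigon. We assume that $D$ alternates within each twist region, so that a twist region with two or more crossings is either right-handed or left-handed. The number of twist regions is $\tw(D)$.
\end{define}

The diagram is \emph{prime} if every simple closed curve that crosses it twice has no crossings on one side. It is \emph{twist reduced} if every simple closed curve that crosses it four times, twice next to one crossing and twice next to another, encloses a chain of bigons joining those two crossings. We write $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ for the volumes of the regular ideal tetrahedron and octahedron.

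\begin{theorem}\label{thm:main}
Let $K$ be a knot or link with a prime, twist reduced diagram $D$ that has at least $2$ twist regions and at least $3$ crossings in each. Then
$$\vol(S^3-K)\;\geq\;\frac{v_8}{3}\,(\tw(D)-3).$$
Suppose in addition that no two twist regions with exactly $3$ crossings have opposite handedness, as happens when every twist region has at least $4$ crossings. Then
$$\vol(S^3-K)\;\geq\;\frac{v_8}{3}\,\tw(D).$$
\end{theorem}

Here $v_8/3=1.2212\ldots$. Our estimates also show that the inequality of \cite[Theorem 1.2]{fkp:filling} remains true when $7$ is replaced by $3$.

\begin{corollary}\label{cor:fkp}
Every link as in the first sentence of Theorem \ref{thm:main} satisfies
$$\vol(S^3-K)\;\geq\;\frac{v_8}{5}\,(\tw(D)-1)\;>\;0.7327\,(\tw(D)-1).$$
\end{corollary}

Agol and D.~Thurston proved the upper bound $10\,v_3(\tw(D)-1)$ in the appendix to \cite{lackenby}. Thus three crossings per twist region make the volume comparable to $\tw(D)$. Two crossings do not, even among hyperbolic knots.

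\begin{prop}\label{prop:two}
For every $n\geq 2$ there is a hyperbolic knot of volume less than $v_8$ with a prime, twist reduced diagram that has $n$ twist regions and at least $2$ crossings in each.
\end{prop}

So the number of crossings in Theorem \ref{thm:main} is optimal. We do not determine the optimal coefficient of $\tw(D)$; the examples in Section \ref{sec:volume} show that it is at most $4v_3=4.0597\ldots$. When every twist region has $8$ or more crossings, the Dehn filling theorem of \cite{fkp:filling} gives a larger coefficient than ours.

Our proof uses no Dehn filling. We span $K$ by a surface $S$ that contains one twisted band for each twist region, and we bound the volume by the guts of $S$, using \cite{ast}. This strategy goes back to Agol \cite{agol} and Lackenby \cite{lackenby}. For $2$--bridge links, $S$ is one of the surfaces of Hatcher and Thurston \cite{ht}. In general it is a state surface. State surfaces and their guts are well understood when the state is adequate and homogeneous \cite{ozawa,fkp:guts}, and Giambrone used this theory to bound the volumes of certain semi-adequate links by their twist numbers \cite{giambrone}. Our state need not be homogeneous, since the bands may twist in either direction, and so we find the guts in another way. We represent the inclusion of the surface into its complement by a map of graphs, and apply the folds and fiber products of Stallings \cite{stallings}. Folds were used earlier by Gir\~ao and Purcell to decide when a state surface is a fiber \cite{girao-purcell}.

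In Section \ref{sec:surface} we construct $S$ and show that it is essential. In Section \ref{sec:guts} we bound its guts, leaving one planar case analysis to the appendix, Section \ref{sec:appendix}. In Section \ref{sec:volume} we prove the results stated above.

\section{The Spanning Surface}\label{sec:surface}

Fix a prime, twist reduced diagram $D$ of $K$ with $t=\tw(D)\geq 2$ and with at least $3$ crossings in each twist region. By \cite[Theorem A]{lmp}, these hypotheses imply that $S^3-K$ is hyperbolic.

\subsection{Circles, bands and blocks}

Shrinking each twist region to a point gives a $4$--valent plane graph $\Gamma$. By a \emph{face} we mean a face of $\Gamma$. Each twist region has two \emph{side faces}, which run along its bigons, and two \emph{end faces}. Since $D$ is prime and twist reduced, we have the following.
\begin{itemize}
\item[(F1)] Two faces share at most one edge of $\Gamma$, and the two side faces of a twist region are distinct.
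\item[(F2)] No two twist regions have the same pair of side faces.
\end{itemize}

Delete each twist region, and at each of its ends join the two loose strands by an arc. This leaves $s$ disjoint \emph{circles}. Cap them with disjoint disks below the projection plane, and put each twist region back as a twisted \emph{band}. The result is a connected surface $S$ with $\partial S=K$ and $\chi(S)=s-t$.

The circles cut the projection plane into \emph{chambers}. The chambers are the vertices of a tree whose edges are the circles. The bands cut each chamber into faces. A face is \emph{adjacent} to a circle if one of its edges lies on that circle.

For a chamber $R$, let $G_R$ be the connected plane graph whose vertices are the circles bounding $R$ and whose edges are the bands in $R$. The vertices of its dual $G_R^*$ are the faces in $R$. By (F1) and (F2), the graph $G_R^*$ is simple; in particular $G_R$ has no bridges. A \emph{block} is a loop or a maximal loopless $2$--connected subgraph of some $G_R$. It is dual to a block of $G_R^*$, and its faces are the side faces of its bands.

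\begin{lemma}\label{lem:blocks}
Let $x$ and $y$ be distinct faces.
\begin{itemize}
\item[(a)] Two blocks share at most one face and at most one circle. If any two faces in a set lie in a common block, then the whole set lies in one block.
\item[(b)] Suppose $x$ and $y$ lie in a block $B$. Then every path from $x$ to $y$ in $G_R^*$ consists of bands of $B$, and every circle adjacent to both faces is a vertex of $B$.
\item[(c)] The faces $x$ and $y$ lie in a common block if they are joined in $G_R^*$ by an edge or by two different paths of length two, or if two different circles are adjacent to both.
\item[(d)] In a block that is not a loop, each vertex has valence at least $3$, and each face has at most one corner at each vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Most of this is the standard block structure of a plane graph, with paths understood to be embedded. In (b), a circle adjacent to $x$ and $y$ is a region of $G_R^*$ whose boundary contains a path from $x$ to $y$. In the last case of (c), the faces lie in one chamber $R$ because the chambers form a tree. If they were in no common block, then a simple closed curve meeting $G_R^*$ only in a cut vertex would separate them, and only the region containing this curve could meet both. In (d), a vertex of valence two would violate (F2).
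\end{proof}

\begin{define}
A block is \emph{exceptional} if it consists of three bands joining the same two circles, and two of these bands have exactly $3$ crossings and opposite handedness. Let $b$ be the number of exceptional blocks.
\end{define}

\begin{lemma}\label{lem:count}
We have $t-s-b\geq t/3-1$. If $b=0$, then $t-s\geq t/3$. In all cases $\chi(S)<0$.
\end{lemma}

\begin{proof}
The graphs $G_R$ are glued along single vertices in the pattern of a tree. So if the block $B$ has $t_B$ bands and $s_B$ circles, then
$$t-s+1=\sum_B\,(t_B-s_B+1).$$
A loop contributes $1=t_B/3+2/3$. Any other block has $3s_B\leq 2t_B$, and so contributes at least $t_B/3+1$. Subtracting $1$ for each exceptional block gives the first inequality. For the second, note that either some block is not a loop, or there are $t\geq2$ loops. Together the two inequalities give $t-s>0$.
\end{proof}

\subsection{A map of graphs}

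Let $H$ be the exterior of $K$ cut along $S$. Let $\Sh\subset\partial H$ be the frontier of a regular neighborhood of $S$. It double covers $S$, and $\chi(H)=\chi(S)$.

The manifold $H$ is the complement of a neighborhood of the capping disks and the cores of the bands. The faces therefore give disjoint disks that cut $H$ into balls: one \emph{upper} ball, and one \emph{lower} ball beneath each chamber. Hence $H$ is homotopy equivalent to the dual graph $Y$, whose edges are the faces. We describe a map from a graph to $Y$ by \emph{labeling} each edge with a face.

Let $\ep$ be an end of a band with $c$ crossings, and let $\bep$ be its other end. Write $C(\ep)$ for the circle to which $\ep$ is attached and $e(\ep)$ for its end face, which lies on the opposite side of $C(\ep)$ from the band. Travel along the band away from $\ep$. At each crossing, the upper side of the band passes down through one side face $f(\ep)$, while the lower side passes up through the other side face $n(\ep)$. We call these the \emph{far} and \emph{near} faces of $\ep$. Note that $f(\bep)=n(\ep)$. By (F1) and (F2),
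\begin{equation}\label{eq:ends}
\text{an end is determined by its near face and its far face.}
\end{equation}

We build a spine of $\Sh$. The disk capping a circle $C$ has two sides. Place a vertex $d(C,R)$ on the side that faces the ball beneath the chamber $R$. On a band, place vertices $p^+(\ep,j)$ and $p^-(\ep,j)$ on the upper and lower sides after $j$ crossings, for $0\leq j\leq c$. Thus $p^\pm(\ep,j)=p^\pm(\bep,c-j)$. For each end $\ep$ and each $1\leq j\leq c$ there is an edge
$$[\ep,j]\quad\text{from } p^+(\ep,j-1)\text{ to } p^-(\ep,j),\quad\text{labeled } f(\ep).$$
We say that these edges \emph{lie on} the band. Suppose the band is in the chamber $R$, and $e(\ep)$ is in the chamber $R'$. At $\ep$, the lower side of the band runs directly into the capping disk, so we set $p^-(\ep,0)=d(C(\ep),R)$. The upper side passes over $C(\ep)$ and down through the end face, so we add an edge labeled $e(\ep)$ from $p^+(\ep,0)$ to $d(C(\ep),R')$. The resulting map of graphs is a homotopy model for the inclusion $\Sh\to H$.

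\subsection{Folding}

We now fold this graph in two stages.

First, at each vertex $d(C,R)$, identify all edges with the same label $x$. Call the resulting edge $[C,x]$ and its upper endpoint $u(C,x)$. The vertex $u(C,x)$ is made from the vertices $p^+(\ep,0)$ with $e(\ep)=x$ and the vertices $p^+(\ep,1)$ with $n(\ep)=x$, where $\ep$ runs over the ends on $C$. Note that $[\ep,c]=[C(\bep),f(\ep)]$.

Second, identify $[\ep,1]$ with $[\ep',1]$ whenever $\ep\neq\ep'$ have the same end face and the same far face. We then say that $\ep$ and $\ep'$ are \emph{merged}. By (F1) they lie at the two extremities of one edge of $\Gamma$, so an end is merged with at most one other.

Since $c\geq 3$, the vertices $p^\pm(\ep,j)$ with $j\in\{0,1\}$ are distinct from those with $j\in\{c-1,c\}$. So every fold identifies two edges with only one common endpoint, and is a homotopy equivalence. Call the folded graph $Z$. Its vertices, with their edges, are as follows.
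\begin{itemize}
\item $d(C,R)$ meets the edges $[C,x]$ with $x$ in $R$.
\item $u(C,g)$ meets $[C,g]$, the edges $[\ep,2]$ with $n(\ep)=g$, and the edges $[\ep,1]$ with $e(\ep)=g$, where $\ep$ runs over the ends on $C$. The labels of the last group lie on the opposite side of $C$ from $g$.
\item $p^-(\ep,1)$ meets $[\ep,1]$, labeled $f(\ep)$, and $[\bep,c-1]$, labeled $n(\ep)$. If $\ep$ is merged with $\ep'$, it meets a third edge, labeled $n(\ep')$.
\item $p^\pm(\ep,j)$, for $2\leq j\leq c-2$, meets two edges, labeled by the side faces of its band.
\end{itemize}
Vertices of the first three kinds \emph{lie at} a circle, namely $C$ or $C(\ep)$, and all their labels are adjacent to that circle.

\begin{prop}\label{prop:essential}
The map $Z\to Y$ is an immersion, and $S$ is essential: the surface $\Sh$ is incompressible and boundary incompressible in the exterior of $K$.
\end{prop}

\begin{proof}
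By \eqref{eq:ends} and the two stages of folding, the labels at each vertex in the list are distinct. So $Z\to Y$ is an immersion, and each component of $\Sh$ is $\pi_1$--injective in $H$. It is also $\pi_1$--injective in the $I$--bundle on its other side, so $\Sh$ is incompressible. In an irreducible manifold bounded by tori, a two-sided incompressible surface with no annulus components is boundary incompressible. By Lemma \ref{lem:count}, this applies to $\Sh$.
\end{proof}

We need two more notions. The edge $[C,x]$ has \emph{depth} $0$, and $[\ep,j]$ has depth $j$ for $1\leq j\leq c-1$. An edge of depth at least $2$ lies on just one band. We call an edge \emph{band-like} at each of its endpoints, except that an edge of depth $0$ is not band-like at its lower endpoint, and an edge of depth $1$ is not band-like at its upper endpoint. The list of vertices gives the following.

\begin{lemma}\label{lem:bandlike}
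Suppose two edges at a vertex of $Z$ have labels $x$ and $y$ in one chamber $R$, and one of them is band-like at that vertex. Then so is the other, and both lie on the bands of a path of length at most two from $x$ to $y$ in $G_R^*$. If the path has length two, its middle vertex is $g$ at the vertex $u(C,g)$, and is $f(\ep)$ at the vertex $p^-(\ep,1)$. \qed
\end{lemma}

\section{Guts Through Fiber Products}\label{sec:guts}

\subsection{The fiber product}

The annulus version of the JSJ decomposition cuts $H$, along essential annuli with boundary in $\Sh$, into $I$--bundles, solid tori, and a remainder denoted $\guts(H)$. See \cite{ast,fkp:guts}. To bound the guts from below, we must bound the $I$--bundles from above.

Let $X$ be the fiber product $Z\times_YZ$ with its diagonal removed. A vertex of $X$ is an ordered pair of distinct vertices of $Z$ over the same vertex of $Y$. An edge is an ordered pair of distinct edges with the same label. We call the two members of a pair its \emph{coordinates}. The edges at a vertex of $X$ correspond to the labels that its coordinates have in common.

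The \emph{core} of a finite graph is the union of its bi-infinite reduced paths. A \emph{branch vertex} is a vertex of valence at least $3$ in the core. Let $\chi_-(X)$ be the sum of $\max\{-\chi,0\}$ over the components of $X$. It vanishes when there are no branch vertices, and deleting an edge lowers it by at most one.

\begin{prop}\label{prop:guts}
We have $-\chi(\guts(H))\geq t-s-\frac12\chi_-(X)$.
\end{prop}

\begin{proof}
Let $W$ be the union of the $I$--bundles of negative Euler characteristic in the decomposition. Then $-\chi(\guts(H))=t-s+\chi(W)$. The horizontal boundary $\partial_hW$ is a $\pi_1$--injective subsurface of $\Sh$, with Euler characteristic $2\chi(W)$. So it suffices to show that $-\chi(\partial_hW)\leq\chi_-(X)$.

Let $F$ be a component of $\partial_hW$, and lift its $I$--bundle to the universal cover of $H$. A lift of $F$ lies on a component $S_1$ of the preimage of $\Sh$, and the other ends of the fibers lie on a component $S_2$. We have $S_1\neq S_2$ because $W$ is essential. The group $\pi_1F$ preserves both $S_1$ and $S_2$.

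Since $Z\to Y$ is an immersion, $S_1$ and $S_2$ correspond to two lifts of components of the universal cover of $Z$, embedded as subtrees in the universal cover of $Y$. These subtrees meet, since both contain the axis of any nontrivial element of $\pi_1F$. Their intersection covers a component $X_F$ of $X$, whose fundamental group is the intersection of the stabilizers of $S_1$ and $S_2$; see \cite{stallings}. Thus $F$ lifts to the surface $S_1/\pi_1X_F$, which is homotopy equivalent to $X_F$.

The components $F$ that give the same component of $X$ lift to disjoint $\pi_1$--injective subsurfaces of the same surface. The sum of their values of $-\chi(F)$ is therefore at most $-\chi(X_F)$. Now sum over the components of $X$.
\end{proof}

\subsection{A single block}

For each block $B$ we define a simpler graph $Z_B$, in which the upper and lower levels play the same role. Start with the vertices $p^\pm(\ep,j)$ and edges $[\ep,j]$ of the bands of $B$. For each circle $C$ of $B$ and each \emph{level} $\lambda\in\{+,-\}$, identify the vertices $p^\lambda(\ep,0)$ of all the ends on $C$ to one vertex $\Delta^\lambda(C)$. Then fold together the edges at $\Delta^\lambda(C)$ that have the same label. By \eqref{eq:ends}, the resulting graph $Z_B$ is immersed in $Y$. Let $X_B$ be its fiber product with itself, with the diagonal removed.

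Let $Z(B)\subset Z$ be the union of the edges that lie on bands of $B$. Every identification made in $Z(B)$ is also made in $Z_B$, so there is a label preserving map
$$\varphi\colon Z(B)\to Z_B.$$
The only edges that $\varphi$ can identify are edges of depth $1$.

The edge from $p^\lambda(\ep,1)$ to $\Delta^\lambda(C(\ep))$ does not exist, since edges change level. Rather, $p^\lambda(\ep,1)$ is joined to $\Delta^{-\lambda}(C(\ep))$ by an edge with the \emph{inward} label $\inn_\lambda(\ep)$, and to $p^{-\lambda}(\ep,2)$ by an edge with the \emph{outward} label $\out_\lambda(\ep)$. Here $\inn_-(\ep)=f(\ep)$ and $\inn_+(\ep)=n(\ep)$, and
\begin{equation}\label{eq:inout}
\inn_\lambda(\ep)=\out_{-\lambda}(\ep)=\out_\lambda(\bep).
\end{equation}
If two ends $\ep,\ep'$ on one circle have $\inn_\lambda(\ep)=\inn_\lambda(\ep')$, then $p^\lambda(\ep,1)=p^\lambda(\ep',1)$ is a vertex of valence three, which we call a \emph{fold}. The labels at $\Delta^\lambda(C)$ are the faces $\out_\lambda(\ep)$, for $\ep$ on $C$.

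\begin{lemma}\label{lem:planar}
If $B$ is not exceptional, then $X_B$ has no branch vertices. If $B$ is exceptional, then $X_B$ has an edge $\delta_B$, whose coordinates have depth at least $2$ and lie on different bands, with the following property: after deleting $\delta_B$ and the edge obtained by exchanging its coordinates, there are no branch vertices.
\end{lemma}

We prove this in Section \ref{sec:appendix}. Let $X_B'$ be $X_B$ with these two edges deleted if $B$ is exceptional, and $X_B$ itself otherwise.

Call a vertex of $X_B$ \emph{consecutive} if its coordinates are $p^\lambda(\ep,j)$ and $p^\lambda(\ep,j+1)$, in either order. If $j=0$, call it a \emph{junction}. Geometrically, the consecutive vertices follow the link $K$.

\begin{lemma}\label{lem:consecutive}
Every junction has two edges in the core of $X_B'$. At a consecutive vertex with $1\leq j\leq c-2$, the two edges labeled by the side faces of the band are in the core of $X_B'$.
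\end{lemma}

\begin{proof}
When $1\leq j\leq c-2$, both of these edges lead to consecutive vertices. At the junction $(\Delta^\lambda(C),p^\lambda(\ep,1))$, the label $\out_\lambda(\ep)$ leads to a consecutive vertex. Let $\ep'$ be the other end of $B$ on $C$ that has $x=\inn_\lambda(\ep)$ as a side face. If $x=\inn_\lambda(\ep')$, then $\ep$ and $\ep'$ form a fold, and $\out_\lambda(\ep')$ leads to a consecutive vertex. If $x=\out_\lambda(\ep')$, then $x$ leads to the junction $(p^{-\lambda}(\ep',1),\Delta^{-\lambda}(C))$.

None of these edges is deleted, since each has both coordinates on one band or has a coordinate of depth less than $2$. They form a subgraph in which every vertex has valence at least two, so they lie in the core.
\end{proof}

\subsection{The whole diagram}

Each deleted edge of $X_B$ is the image under $\varphi$ of exactly one edge of $X$. Let $X'$ be obtained from $X$ by deleting these $2b$ edges.

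\begin{theorem}\label{thm:core}
The graph $X'$ has no branch vertices. Hence $\chi_-(X)\leq 2b$.
\end{theorem}

\begin{proof}
Throughout, we ignore the order of the coordinates, and ``core'' means the core of $X'$.

\smallskip
\noindent\emph{Step 1: no core edge has depths $(0,0)$ or $(1,1)$.}
The edge $([C,x],[C',x])$ ends at $(u(C,x),u(C',x))$. The chambers across $C$ and $C'$ from $x$ are different. So a second common label would be the far face of two different ends with near face $x$, contrary to \eqref{eq:ends}. Similarly, a second common label at the lower endpoint of $([\ep,1],[\ep',1])$ would be the near face of two different ends with the same far face.

\smallskip
A \emph{junction} of $X$ is a vertex $(d(C,R),p^-(\ep,1))$ with $C(\ep)=C$, or a vertex $(u(C,g),u(C,g'))$ with $g$ and $g'$ on opposite sides of $C$. From the list of vertices of $Z$, an edge at a junction has one of three forms:
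\begin{itemize}
\item[(J1)] $([C,x],[\ep,1])$ with $C(\ep)=C$, both of whose endpoints are junctions;
\item[(J2)] $([\eta,c],[\eta,c-1])$, at a lower junction;
\item[(J3)] $([\eta,2],[\ep,1])$ with $C(\eta)=C(\ep)$, at an upper junction.
\end{itemize}

\smallskip
\noindent\emph{Step 2: if a core vertex $\omega$ is not a junction, then the labels of its core edges lie in one block $B(\omega)$.}
By Lemma \ref{lem:blocks}(a), it is enough to consider two such labels $x$ and $y$. If some coordinate of $\omega$ does not lie at a circle, they are the side faces of a band. If the coordinates lie at different circles, apply Lemma \ref{lem:blocks}(c).

Otherwise the coordinates lie at one circle $C$. Either both have the form $p^-(\ep,1)$, or they are $u(C,g)$ and $u(C,g')$ with $g$ and $g'$ in one chamber. By Step 1, the coordinates of the two edges are all band-like at $\omega$. Lemma \ref{lem:bandlike} gives two paths of length at most two from $x$ to $y$. If both have length two, then their middle vertices differ, by \eqref{eq:ends} in the first case and because $g\neq g'$ in the second. Again Lemma \ref{lem:blocks}(c) applies.

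\smallskip
\noindent\emph{Step 3: a vertex that is not a junction is not a branch vertex.}
Let $\alpha$ be a core edge from such a vertex $\omega$ to a vertex $\omega'$, and put $B=B(\omega)$. We claim that both coordinates of $\alpha$ lie in $Z(B)$, and that $B(\omega')=B$ unless $\omega'$ is a junction.

By Lemmas \ref{lem:bandlike} and \ref{lem:blocks}(b), a coordinate of $\alpha$ that is band-like at $\omega$ lies on a band of $B$. Suppose that $\omega'$ is not a junction, so that the same holds at $\omega'$ with $B'=B(\omega')$. If a coordinate has depth at least $2$, then its band lies in both blocks, and $B=B'$. If not, then $\alpha=([C,x],[\ep,1])$ by Step 1, and $C\neq C(\ep)$ since $\alpha$ is not of type (J1). Both circles are vertices of both blocks by Lemma \ref{lem:blocks}(b), and again $B=B'$. Every edge of $Z$ is band-like at one of its endpoints, so the claim follows in this case.

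Suppose instead that $\omega'$ is a junction. In case (J2), both coordinates lie on one band, and the second is band-like at $\omega$. In case (J3), both coordinates are band-like at $\omega$. This proves the claim.

Now extend $\alpha$ to an infinite reduced ray in the core, and stop at the first junction if there is one. By the claim, $\varphi$ is defined on both coordinates of this path. By Step 1 the image avoids the diagonal, so it is a reduced path in $X_B'$. If the path is finite, its last edge has type (J2) or (J3), and its image ends at a junction of $X_B$. By Lemma \ref{lem:consecutive} the image can then be continued forever. Therefore:
\begin{equation}\label{eq:ray}
\varphi(\alpha)\text{ is the first edge of an infinite reduced ray in }X_B'.
\end{equation}
If $\omega$ were a branch vertex, then $\varphi(\omega)$ would be one too, contrary to Lemma \ref{lem:planar}.

\smallskip
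\noindent\emph{Step 4: a junction is not a branch vertex.}
We first show that a core edge $([\eta,2],[\ep,1])$ of type (J3) has $e(\eta)=e(\ep)$. Suppose not. Then $\eta$ is neither equal to $\ep$ nor merged with it. The lower endpoint $\omega=(p^-(\eta,2),p^-(\ep,1))$ is not a junction; let $B=B(\omega)$. By Step 3, we may assume that $\eta$ and $\ep$ both belong to $B$, after replacing $\ep$ by the end merged with it if necessary.

These two ends have the same circle and the same far face, so they form a fold in $Z_B$. Hence $\varphi(\omega)=(p^-(\eta,2),p^-(\eta,1))$ is consecutive. By Lemma \ref{lem:consecutive}, it has core edges labeled $f(\eta)$ and $n(\eta)$. However, $n(\eta)$ is not a label at the vertex $p^-(\ep,1)$ of $Z$, by \eqref{eq:ends}. So a second core edge at $\omega$ carries a third label. By \eqref{eq:ray}, $\varphi(\omega)$ is a branch vertex of $X_B'$, contrary to Lemma \ref{lem:planar}.

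Now consider an upper junction $(u(C,g),u(C,g'))$. The label of each core edge there is the far face of an end that has one of $g,g'$ as its end face and the other as a side face. This end is $\ep$ in case (J1) and $\eta$ in case (J3). Any such end lies at an extremity of an edge of $\Gamma$ between $g$ and $g'$. By (F1) there are at most two such ends, and hence at most two core edges.

Finally, suppose that a lower junction $(d(C,R),p^-(\ep,1))$ has three core edges. Then $\ep$ is merged with an end $\ep'$, and the edge labeled $f(\ep)$ is in the core. This edge leads to the upper junction $(u(C,f(\ep)),u(C,e(\ep)))$. There the two ends of the last paragraph are $\ep$ and $\ep'$, which have the same far face. So that junction has only one core edge, which is impossible.
\end{proof}

\section{The Volume Estimate}\label{sec:volume}

\subsection{The lower bound}

We use the following result of Agol, Storm and Thurston \cite[Theorem 9.1]{ast}, in the form stated in \cite[Theorem 9.1]{fkp:guts}. The surface need not be orientable.

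\begin{theorem}\label{thm:ast}
Let $M$ be an orientable hyperbolic $3$--manifold of finite volume, and let $H$ be obtained by cutting $M$ along an essential surface. Then $\vol(M)\geq -v_8\,\chi(\guts(H))$.
\end{theorem}

By Proposition \ref{prop:essential}, this applies to our surface $S$. Proposition \ref{prop:guts} and Theorem \ref{thm:core} give $-\chi(\guts(H))\geq t-s-b$. We have proved the following, which is often much stronger than Theorem \ref{thm:main}.

\begin{theorem}\label{thm:refined}
Let $K$ have a prime, twist reduced diagram with $t\geq2$ twist regions and at least $3$ crossings in each. If the diagram has $s$ circles and $b$ exceptional blocks, then
$$\vol(S^3-K)\;\geq\; v_8\,(t-s-b).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:refined} with Lemma \ref{lem:count}. The additional hypothesis in the second statement implies that $b=0$.
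\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fkp}]
For $t\geq 6$ we have $(t-3)/3\geq(t-1)/5$. For $t=4$ or $5$, Lemma \ref{lem:count} shows that the integer $t-s-b$ is positive, so the volume is at least $v_8$. For $t\leq 3$, we use the theorem of Cao and Meyerhoff that an orientable cusped hyperbolic $3$--manifold has volume at least $2v_3$ \cite{cao-meyerhoff}, together with $2v_3>2v_8/5$.
\end{proof}

\subsection{Sharpness}

For $n\geq2$ and integers $a_1,\dots,a_n\geq2$, let $D(a_1,\dots,a_n)$ be the standard $2$--bridge diagram of the continued fraction
$$a_1-1/(a_2-1/(\cdots-1/a_n)).$$
Apart from the signs of the crossings, it is the usual alternating $2$--bridge diagram with $a_i$ crossings in the $i$--th twist region. So it is prime and twist reduced, with $n$ twist regions. It has $s=1$ and $b=0$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
The continued fraction of $D(3,2,\dots,2)$ equals $2+1/n$, so this is a diagram of a hyperbolic twist knot. The complement of a twist knot is a Dehn filling of the Whitehead link complement, which has volume $v_8$, and volume decreases under Dehn filling.
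\end{proof}

The diagram $D(3,3)$ has fraction $8/3$ and represents the Whitehead link. Hence equality is attained in Theorem \ref{thm:refined}. This example also shows that the inequality $\vol\geq3.3515\,t$ of \cite{purcell} cannot itself hold with $3$ crossings per twist region.

More generally, the link of $D(3,\dots,3)$ has an alternating diagram with $2n+1$ crossings, given by the positive continued fraction $[2,1,\dots,1,2]$. Its complement is triangulated by $4(n-1)$ ideal tetrahedra; see Futer's appendix to \cite{gueritaud}. With Theorem \ref{thm:refined}, this gives
$$v_8\,(n-1)\;\leq\;\vol\;\leq\;4v_3\,(n-1).$$
So the coefficient of $\tw(D)$ in Theorem \ref{thm:main} cannot be raised above $4v_3$.

\section{Appendix}\label{sec:appendix}

Here we prove Lemma \ref{lem:planar}. If $B$ is a loop, then every vertex of $Z_B$ has valence two, and there is nothing to prove. So assume that $B$ is not a loop. We regard $B$ as a plane graph in its own right, and use three facts.
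\begin{itemize}
\item[(A)] An edge of $Z_B$ leaving $\Delta^\lambda(C)$ arrives at a vertex $p^{-\lambda}(\eta,1)$, with $\eta$ on $C$, by the inward label of that vertex. A reduced path must continue by an outward label. If the vertex is a fold, we choose $\eta$ so that this label is $\out_{-\lambda}(\eta)$.
\item[(B)] If $x$ is the inward label of a fold at $C$ on level $\lambda$, then $x$ is not a label at $\Delta^\lambda(C)$.
\item[(C)] If three ends on $C$ have side faces $\{x,y\}$, $\{y,z\}$ and $\{z,x\}$, then they are the only ends on $C$.
\end{itemize}
Facts (B) and (C) hold because each face has at most one corner at $C$.

Suppose that $X_B$ has a branch vertex $\omega$, on level $\lambda$. Each of its coordinates is a fold or a vertex $\Delta^\lambda(C)$. They are not both of the second kind. Indeed, by (A), any edge from $(\Delta^\lambda(C),\Delta^\lambda(C'))$ leads to a pair of vertices with the same inward label, and by \eqref{eq:ends} these share no outward label. So one coordinate is a fold, and each of its three labels begins an infinite reduced ray from $\omega$. To \emph{follow} a label is to travel along such a ray.

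\medskip
\noindent\emph{Case 1: $\omega=(\Delta^\lambda(C'),m)$, where $m$ is a fold at a circle $C$.}
Let $m$ be formed by the ends $\ep_1,\ep_2$, with inward label $i$ and outward labels $o_1,o_2$. By (B), $C'\neq C$. Both circles are adjacent to $i$, $o_1$ and $o_2$.

Follow $i$. We arrive at $(p^{-\lambda}(\eta,1),\Delta^{-\lambda}(C))$ with $\eta$ on $C'$, and continue by a label $z$. The band of $\eta$ has side faces $i$ and $z$, and $z$ is adjacent to $C$. Join $C$ to $C'$ by one arc in each of the faces $i,o_1,o_2$. These arcs cut the sphere into three sectors. If $z$ were neither $o_1$ nor $o_2$, it would lie inside one of the two sectors next to the arc in $i$. But near $C$ those sectors meet only the faces $i,o_1,o_2$, since $\ep_1$ and $\ep_2$ are neighbors. So we may assume that $z=o_1$. By (F2), $\eta=\bep_1$, and thus $\bep_1$ lies on $C'$.

Now return to $\omega$ and follow $o_1$. We arrive at $(p^{-\lambda}(\eta',1),p^{-\lambda}(\ep_1,2))$, where $\eta'$ is on $C'$ and $\inn_{-\lambda}(\eta')=o_1$. We continue by $z'=\out_{-\lambda}(\eta')$. If $z'=i$, then $\eta'=\ep_1$ by \eqref{eq:ends} and \eqref{eq:inout}, which is impossible as $C'\neq C$. So $z'$ is not a side face of the band of $\ep_1$. The second coordinate must therefore be a fold of $\bep_1$ with another end $\eta''$ on $C'$. Its inward label is $i$, and its outward labels are $o_1$ and $z'$.

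By (C), the only ends on $C'$ are $\bep_1$, $\eta''$ and $\eta'$. By \eqref{eq:inout}, their outward labels on level $\lambda$ are $i$, $i$ and $o_1$. So $\Delta^\lambda(C')$ has only two labels, a contradiction. This case does not occur.

\medskip
\noindent\emph{Case 2: $\omega=(m,m')$, where $m$ and $m'$ are folds at circles $C$ and $C'$.}
The two folds have the same three labels. By \eqref{eq:ends}, their inward labels $x$ and $y$ are different. Call the third label $o$. By (F2), there are bands $\beta_1,\beta_2,\beta_3$, with side faces $\{x,y\}$, $\{x,o\}$, $\{y,o\}$ and with ends $\ep_1,\ep_2,\ep_3$, such that $m$ is formed by $\ep_1$ and $\ep_2$, while $m'$ is formed by $\bep_1$ and $\ep_3$.

A simple closed curve through the faces $x,y,o$ crosses each of these three bands once, and only $x,y,o$ meet both of its sides. One side contains $\ep_1,\ep_2,\bep_3$, and the other contains $\bep_1,\bep_2,\ep_3$.

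Follow $o$, to the vertex $(p^{-\lambda}(\ep_2,2),p^{-\lambda}(\ep_3,2))$. The labels of the first coordinate are adjacent to $C(\bep_2)$, and those of the second are adjacent to $C(\bep_3)$. These circles lie on opposite sides of the curve, so the next label is $x$ or $y$. By symmetry, assume it is $x$. Since $x$ is not a side face of $\beta_3$, that band has exactly $3$ crossings, and the second coordinate is a fold $m''$ of $\bep_3$ with an end of $\beta_1$. This end is $\ep_1$.

It follows that $\beta_1$ and $\beta_3$ both join $C$ to $C'$, and that they are neighbors across $y$ at both circles. So $y$ is adjacent to no other vertex of $B$. The two bands have opposite handedness, since neighboring ends form a fold only in that case. By (C), the circle $C$ has valence three.

Continuing by $x$, we reach
$$\omega_1=(p^\lambda(\ep_2,3),\,p^\lambda(\ep_1,2)).$$
Consider the ray from here on, for as long as it uses only the labels $x$ and $o$. The second coordinate of $\omega_1$ either has just the labels $x,y$, or equals $m'$. In the latter case the second coordinate then alternates between $m'$ and $m''$. So the first label other than $x$ or $o$ can only be $y$.

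Meanwhile, the first coordinate runs along $\beta_2$ to the circle $C(\bep_2)$. It then leaves that circle by the outward label of an end of another band. By (F2), this label is neither $x$ nor $o$. So the ray does use a label other than $x$ or $o$, and the first such label is adjacent to $C(\bep_2)$. Hence $y$ is adjacent to $C(\bep_2)$, and $C(\bep_2)=C'$. By (C), the block consists of the three bands $\beta_1,\beta_2,\beta_3$.

The only fold at $C'$ on level $\lambda$ is $m'$. So the first coordinate of $\omega_1$ is either a vertex of valence two on $\beta_2$, or is $\Delta^\lambda(C')$. Neither has the label $y$, by (B) in the second case. The ray therefore leaves $\omega_1$ by $o$. This forces $p^\lambda(\ep_1,2)=m'$, so $\beta_1$ has exactly $3$ crossings. Thus $B$ is exceptional, which proves the first statement of the lemma.

\medskip
Finally, let $B$ be exceptional. One of its three bands has handedness opposite to the other two; let $\ep$ be an end of that band. The folds of $Z_B$ are exactly the four vertices $p^\pm(\ep,1)$ and $p^\pm(\bep,1)$. By (B), all other vertices have valence two. So, up to the order of coordinates, the only vertices of $X_B$ of valence three are
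$$\omega^\pm=(p^\pm(\ep,1),\,p^\pm(\bep,1)).$$
Let $\delta_B$ be the edge at $\omega^-$ whose label is not a side face of the band of $\ep$. Its coordinates are outward edges on the other two bands, one on each, and so have depth at least $2$.

Exchanging coordinates acts freely on $X_B'$. In the core of the quotient graph, every vertex has valence two, except possibly the image of $\omega^+$, which has valence two or three. A finite graph cannot have exactly one vertex of odd valence. So $X_B'$ has no branch vertices. \qed

\end{document}
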